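\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathcal C}

\title{On the stationary Navier--Stokes equations in distorted channels at arbitrary flux: the do-nothing condition and Leray's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Two basic problems for steady viscous flow in a distorted channel have so far required small data: the problem with the classical do-nothing outflow condition, and Leray's problem of finding a flow that tends to Poiseuille flows at infinity. We prove that in the plane both are solvable for arbitrary flux, inflow and force, once a finite row of discs of arbitrarily small total diameter is placed across each outlet. Without the discs, we solve the do-nothing problem in long pipes, in two and three dimensions, for arbitrarily large inflow profiles and forces, under a condition on the flux alone. In the plane we also show that, at every flux, each nondegenerate solution of Leray's problem is approximated exponentially well by do-nothing solutions. The main tool is an estimate for the linearization at the Poiseuille flow in which the do-nothing boundary term has a favorable sign at every Reynolds number.
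\end{abstract}

\section{Introduction and formulation of the problems}

Flows through vessels, ducts and pipelines are commonly described by the stationary Navier--Stokes equations
\begin{equation}\label{ns}
-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,
\end{equation}
where $u$ is the velocity, $p$ the pressure, $f$ a body force and $\nu>0$ the viscosity. The fluid leaves the region of interest through straight outlets. One may continue these to infinity, or cut them and impose an artificial boundary condition. The following class of domains covers both choices.

\begin{definition}\label{junction}
A \textbf{junction} in $\R^N$, $N\in\{2,3\}$, consists of a bounded Lipschitz domain $D$ with connected boundary and of $m\ge1$ outlets with disjoint closures. In its own Cartesian coordinates $(x,y)\in\R\times\R^{N-1}$, the $i$-th outlet is $E_i=[0,\infty)\times\Theta_i$. Here $\Theta_i$ is an interval if $N=2$, and a bounded simply connected $C^2$ domain if $N=3$. The sets $\overline{E_i}$ and $\overline D$ meet only along the closure of $\Sigma_i=\{0\}\times\Theta_i$, and near it $D$ is the continuation of the cylinder to $x<0$. For $L\in(0,\infty]$ we put
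$$\Omega_L=D\cup\bigcup_{i=1}^m\big(E_i\cap\{x<L\}\big).$$
\end{definition}

Let $U_i$ be the Poiseuille flow in $E_i$ with outward flux $F_i$. The \emph{data} are a force $f\in L^2(D)$, extended by zero, and a solenoidal field $A\in W^{2,2}(D)$ that coincides with $U_i$ near $\Sigma_i$. We extend $A$ by $U_i$ to $E_i$. Its trace on $\partial\Omega_\infty$ is the prescribed velocity. Such a field exists for no-slip walls whenever $\sum F_i=0$, see \cite{amick}, and for every inflow considered in \cite{fss}, see Lemma 2.1 there.

\emph{Leray's problem} asks for a solution of \eqref{ns} in $\Omega_\infty$ with
\begin{equation}\label{leray}
u=A\ \text{ on }\partial\Omega_\infty,\qquad u-U_i\in H^1(E_i)\quad(i=1,\dots,m).
\end{equation}
In the \emph{do-nothing problem} we take $m=1$, drop the index, and assume $F\ge0$. With $\Gamma_O=\{L\}\times\Theta$, it asks for a solution of \eqref{ns} in $\Omega_L$ with
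\begin{equation}\label{dn}
u=A\ \text{ on }\partial\Omega_L\setminus\Gamma_O,\qquad \nu\frac{\partial u}{\partial n}-p\,n=0\ \text{ on }\Gamma_O .
\end{equation}

Condition \eqref{dn} is the standard outflow condition in computations \cite{hrt}. It gives no energy estimate, because fluid entering through $\Gamma_O$ carries in kinetic energy at a cubic rate. Existence has therefore been proved under smallness assumptions on both the inflow and the force, see \cite{hrt,hemo}, and \cite{bns} for approximation results. When the flow connects two open boundaries, solutions may fail to exist \cite{lh}. Large data have been reached by changing the condition, either into a variational inequality \cite{kn} or by adding a term that penalizes backflow \cite{bf,bm}. For the second modification, Falocchi, Silvestre and Sperone \cite{fss} proved existence in distorted pipes for all data. Their theorem leaves open what happens for \eqref{dn} itself.

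Leray's problem was solved by Amick \cite{amick} for small flux. Ladyzhenskaya and Solonnikov \cite{ls} constructed solutions for every flux, but these are known to approach the Poiseuille flows only when the flux is small. The same is true of the extension in \cite{gkrs}. At large flux, the available results are perturbative \cite{rabier,ggkrs} or assume that the flow does not reverse \cite{swx}.

We prove three results, with no modification of the equations or of \eqref{dn}.
\begin{itemize}
\item Let $N=2$ and let the junction, the fluxes and the data be arbitrary. Place across each outlet a \emph{screen}, that is, an explicit row of $n$ no-slip discs. The sum of the radii tends to zero as $n\to\infty$. For all large $n$, Leray's problem is solvable, and the do-nothing problem is solvable for all lengths above any prescribed $L_0>0$. This is the main result, Theorem \ref{main}.
\item Without a screen, and for $N=2,3$, the do-nothing problem is solvable for all large $L$ under a condition on the flux alone (Theorem \ref{long}). The inflow profile and the force are unrestricted. For $N=3$ any flux is allowed if the outlet is wide enough. For $N=2$ the only possible obstruction is a bounded steady flow in the straight strip other than the Poiseuille flow.
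\item For $N=2$ and any flux, each nondegenerate solution of Leray's problem is the limit of do-nothing solutions, with an error exponentially small in $L$ (Theorem \ref{approx}).
\end{itemize}
We do not solve either problem for all fluxes in a given channel without a screen. That question remains open.

The proofs do not seek a bound for all solutions. We follow the Leray--Schauder branch that starts at the Stokes flow, and show that it cannot leave the set of flows that are close to the Poiseuille flow downstream. This requires control of the linearization in the outlet at every Reynolds number. We obtain it by testing with the stream function divided by the Poiseuille profile. Quotients of this kind were used by Guo and Iyer \cite{gi} for boundary layers. The linearization in the whole strip is treated in \cite{rabier,ggkrs}, and a nonlinear multiplier in the same spirit appears in \cite{swx}. What we add is that the quotient is compatible with \eqref{dn}. The screen is built with logarithmic correctors, as in Allaire's homogenization theory \cite{allaire}. Its resistance is graded so as to produce a parabolic profile, an idea familiar from wind-tunnel gauzes \cite{elder}.

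Section \ref{prel} contains the estimates in an outlet and the construction of the screen. Channels with screens are treated in Section \ref{withscreen}, and pipes without them in Section \ref{without}.

\medskip\noindent\textbf{Notation.} Dividing $u$ by $\nu$ and $p,f$ by $\nu^2$, we assume $\nu=1$. Thus $F$ stands for $F/\nu$. We write $\|\cdot\|$ for the $L^2$ norm and $b(u,v,\varphi)=\int(u\cdot\nabla)v\cdot\varphi$. In an outlet, $\|\cdot\|_{H^1(t,s)}$ and $\|\cdot\|_{L^q(t,s)}$ are norms on $(t,s)\times\Theta$, and $w_1$ is the axial component of $w$. In the plane, $\nabla^\perp=(\partial_y,-\partial_x)$. Constants may depend on the junction and the data, but never on $L$, on $n$, or on the parameter $\lambda$ below.

\section{Preliminary results}\label{prel}

We treat three problems together: the do-nothing problem, Leray's problem ($L=\infty$), and the auxiliary Dirichlet problem in which $u=A$ on all of $\partial\Omega_L$. Let $V_L$ be the space of solenoidal fields in $H^1(\Omega_L)$ that vanish on $\partial\Omega_L$, except on $\Gamma_O$ in the do-nothing case. Its norm is $\|\nabla w\|$. Elements of $V_L$ have zero flux through every section of every outlet. Since $\Delta U_i$ is constant, $\int_{E_i\cap\Omega_L}\nabla U_i:\nabla\varphi=0$ for $\varphi\in V_L$ with bounded support.

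For $\lambda\in[0,1]$ we look for $u\in A+V_L$ such that
\begin{equation}\label{weak}
\int\nabla u:\nabla\varphi+\lambda\,b(u,u,\varphi)=\int f\cdot\varphi
\end{equation}
for all $\varphi\in V_L$ with bounded support. A \emph{weak solution} is a solution with $\lambda=1$, and the pressure is recovered from it in the usual way. If a finite union $S$ of closed discs is removed from the domain, we require $u$ and $\varphi$ to vanish on $S$.

For $L<\infty$, equation \eqref{weak} is a fixed-point problem $w=T(\lambda,w)$, where $w$ is $u$ minus a fixed extension of the boundary data. The map $T$ is compact, and $T(0,\cdot)$ is constant, equal to the Stokes solution $w_0$. The Leray--Schauder degree \cite{zeidler} gives the following principle.

\begin{itemize}
\item[(C)] Let $\mathcal O$ be an open set containing $w_0$. Suppose that the solutions in $\overline{\mathcal O}$, for $\lambda\in[0,1]$, form a bounded set, and that none lies on $\partial\mathcal O$. Then there is a solution in $\mathcal O$ for $\lambda=1$.
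\end{itemize}

Now fix one outlet and drop its index. Let $W(t,L)$ be the space of solenoidal $H^1$ fields in $(t,L)\times\Theta$ that vanish on the wall and at $x=t$. In the Dirichlet case they must also vanish at $x=L$. In the do-nothing case we call the end $x=L$ \emph{free}. Put
$$a_\lambda(w,\varphi)=\int\nabla w:\nabla\varphi+\lambda\,b(U,w,\varphi)+\lambda\,b(w,U,\varphi).$$
Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Theta$, let $U^*$ be the Poiseuille flow of unit flux, and set $F_E=2\lambda_1/\|\nabla U^*\|_{L^\infty}$. The Poincar\'e inequality on each section gives
\begin{equation}\label{energy}
|b(w,U,w)|\le\frac{|F|}{F_E}\,\|\nabla w\|^2
\end{equation}
for every $H^1$ field $w$ that vanishes on the wall. In this section we assume:
\begin{itemize}
\item[(H)] $F\ge0$ if the end is free, and $|F|<F_E$ if $N=3$.
\end{itemize}
In particular, the size of $F$ is unrestricted when $N=2$.

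\begin{lemma}\label{linear}
For $t+1\le L\le\infty$, $\lambda\in[0,1]$ and $w\in W(t,L)$,
$$\|\nabla w\|\le C\sup\{a_\lambda(w,\varphi)\ :\ \varphi\in W(t,L),\ \|\nabla\varphi\|\le1\}.$$
\end{lemma}

\begin{proof}
If $N=3$, take $\varphi=w$ and use \eqref{energy} together with $b(U,w,w)=\frac12\int_{x=L}U_1|w|^2\ge0$.

Let $N=2$. After scaling, $\Theta=(-1,1)$ and $\lambda U=(\mu P(y),0)$, where $P=1-y^2$ and $\mu=3\lambda F/4$. Suppose first that $a_\lambda(w,\varphi)=\int h\cdot\varphi$ for all $\varphi\in W(t,L)$, with $h\in L^2$. Write $w=\nabla^\perp\phi$, where $\phi\in H^2$ vanishes with its gradient wherever $w$ is required to vanish. For $\eps\in(0,1)$ put
$$P_\eps=P+\eps,\qquad q=\phi/P_\eps,\qquad \varphi=\nabla^\perp q\in W(t,L).$$
Then
$$\phi_{xx}=P_\eps q_{xx},\qquad \phi_{xy}=P_\eps q_{xy}+P'q_x,\qquad \phi_{yy}=P_\eps q_{yy}+2P'q_y-2q .$$
Integrating by parts in $y$ only, we find
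$$\int\nabla w:\nabla\varphi=\int\big(P_\eps|\nabla^2q|^2+2q_x^2+4q_y^2\big)=:Q .$$
The formulas for $\nabla^2\phi$ and the Poincar\'e inequality show that $\|\nabla w\|^2\le CQ$. Also $\|\varphi\|^2\le Q$.

The remaining part of $a_\lambda(w,\varphi)$ equals
\begin{align*}
&\mu\int\big[(P_\eps\phi_{xy}-P'\phi_x)\,q_y+P_\eps\phi_{xx}\,q_x\big]-\mu\eps\int\partial_xw\cdot\varphi\\
&\qquad=\mu\int P_\eps^2\,(q_{xy}q_y+q_{xx}q_x)-\mu\eps\int\partial_xw\cdot\varphi
=\frac\mu2\int_{x=L}P_\eps^2|\nabla q|^2-\mu\eps\int\partial_xw\cdot\varphi .
\end{align*}
The boundary term is nonnegative at a free end and vanishes otherwise. Hence $Q^{1/2}\le\|h\|+|\mu|\eps\|\nabla w\|$. Letting $\eps\to0$ gives
\begin{equation}\label{l2}
\|\nabla w\|\le C\|h\|,
\end{equation}
with an absolute constant.

In general, let $z\in W(t,L)$ solve $\int\nabla z:\nabla\varphi=a_\lambda(w,\varphi)$ for all $\varphi\in W(t,L)$. Then $\|\nabla z\|$ is the supremum in the statement. The field $w-z$ solves the previous problem with $h=-\lambda(U\cdot\nabla)z-\lambda(z\cdot\nabla)U$. By \eqref{l2}, $\|\nabla w\|\le C(1+|\mu|)\|\nabla z\|$.
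\end{proof}

We shall need a solenoidal cut-off. Let $\chi=\chi(x)$ be smooth, equal to $0$ near $(-\infty,t]$ and to $1$ near $[t+1,\infty)$. We use translates of one such function. Let $\mathcal B$ be the Bogovskii right inverse of the divergence in the cell $(t,t+1)\times\Theta$. On functions of zero mean it is bounded from $L^2$ to $H^1_0$ and from $H^1_0$ to $H^2_0$ \cite[Section III.3]{galdi}. For a solenoidal field $w$ that vanishes on the wall and has zero flux, define
$$\cut_tw=\chi w-\mathcal B(\chi'w_1).$$
This field is solenoidal, vanishes for $x\le t$, and equals $w$ for $x\ge t+1$. We extend it by zero to the rest of the junction. On the cell, $\cut_t$ is bounded in $H^1$ and in $L^4$.

\begin{lemma}\label{outlet}
There are $\delta,\gamma,C>0$ with the following properties. Let $L\ge t+1$. Let $w\in H^1((t,L)\times\Theta)$ be solenoidal, have zero flux, and vanish on the wall and, in the Dirichlet case, at $x=L$. Then
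\begin{equation}\label{lincut}
\|\nabla\cut_tw\|\le C\|w\|_{L^2(t,t+1)}+C\sup\{a_\lambda(w,\cut_t\varphi):\varphi\in W(t,L),\ \|\nabla\varphi\|\le1\}.
\end{equation}
Suppose also that $\lambda\|w\|_{L^4(t,L)}\le\delta$, and that $a_\lambda(w,\varphi)+\lambda b(w,w,\varphi)=0$ for all $\varphi\in W(t,L)$. Then
\begin{align}
\|w\|_{H^1(t+1,L)}&\le C\|w\|_{L^4(t,t+1)},\label{tail}\\
\|w\|_{H^1(s,L)}&\le Ce^{-\gamma(s-t)}\|w\|_{H^1(t,L)}\qquad(t\le s<L).\label{decay}
\end{align}
If moreover $w=0$ at $x=t$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Write $\cut=\cut_t$. We have
\begin{gather*}
\int\nabla(\chi w):\nabla\varphi-\int\nabla w:\nabla(\chi\varphi)=\int w\cdot(2\chi'\partial_x\varphi+\chi''\varphi),\\
\int\nabla w:\nabla\mathcal B(\chi'\varphi_1)=-\int w\cdot\Delta\mathcal B(\chi'\varphi_1).
\end{gather*}
In the same way, no derivative of $w$ remains in the first-order terms of $a_\lambda(\cut w,\varphi)-a_\lambda(w,\cut\varphi)$ after an integration by parts. Therefore
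$$|a_\lambda(\cut w,\varphi)-a_\lambda(w,\cut\varphi)|\le C\|w\|_{L^2(t,t+1)}\|\nabla\varphi\| .$$
Lemma \ref{linear}, applied to $\cut w$, gives \eqref{lincut}.

Next, $w-\cut w$ vanishes for $x\ge t+1$ and $\cut\varphi$ vanishes at $x=t$. Hence
$$b(w,w,\cut\varphi)=b(w,\cut w,\cut\varphi)-b(w,\cut\varphi,w-\cut w),$$
and so
$$\lambda|b(w,w,\cut\varphi)|\le C\delta\big(\|\nabla\cut w\|+\|w\|_{L^4(t,t+1)}\big)\|\nabla\varphi\| .$$
For small $\delta$, \eqref{lincut} now yields \eqref{tail}.

Put $Y(s)=\|w\|^2_{H^1(s,L)}$. Applying \eqref{tail} with $s$ in place of $t$ gives $Y(s+1)\le C(Y(s)-Y(s+1))$ for $t\le s\le L-1$. Iteration gives \eqref{decay}. Finally, if $w\in W(t,L)$, Lemma \ref{linear} gives $\|\nabla w\|\le C\delta\|\nabla w\|$, so $w=0$ for small $\delta$.
\end{proof}

We now define the screen. Let $N=2$ and $\Theta=(-1,1)$. For other widths the construction is rescaled. Divide $\Sigma=\{0\}\times\Theta$ into $n$ equal segments $I_j$, with midpoints $c_j=(0,y_j)$. With $P=1-y^2$, put
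\begin{equation}\label{radii}
r=\frac1{4n},\qquad \ell_j=n^{7/8}\big(P(y_j)+n^{-1/2}\big),\qquad \rho_j=re^{-\ell_j},\qquad S_n=\bigcup_{j=1}^n\overline{B(c_j,\rho_j)} .
\end{equation}
The screen $S_n$ does not depend on the data. Since $n^{3/8}\le\ell_j\le2n^{7/8}$, we have $\sum_j\rho_j\le\exp(-n^{3/8})$.

\begin{lemma}\label{screen}
There are smooth solenoidal fields $Z_n$, compactly supported in $(-\frac1n,\frac1n)\times\Theta$, such that $Z_n=U$ on $S_n$ and $|Z_n|\le C$. Moreover, let $\varphi\in H^1((-\frac1n,\frac1n)\times\Theta)$ be solenoidal, vanish on $S_n$, and satisfy $\int_\Sigma\varphi_1=0$. Then
\begin{equation}\label{scr}
\|\varphi\|_{L^2(\Sigma)}\le Cn^{-1/16}\|\nabla\varphi\|,\qquad \Big|\int\nabla Z_n:\nabla\varphi\Big|\le Cn^{-1/8}\|\nabla\varphi\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_j$ be the square of side $2/n$ centered at $c_j$. Since $\varphi$ vanishes on $B(c_j,\rho_j)$, radial integration bounds its mean on $\partial B(c_j,r)$ by $C\ell_j^{1/2}\|\nabla\varphi\|_{L^2(Q_j)}$. The Poincar\'e and trace inequalities in $Q_j$ then give
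$$\|\varphi\|^2_{L^2(I_j)}\le Cn^{-1}\ell_j\|\nabla\varphi\|^2_{L^2(Q_j)} .$$
Summing over $j$ proves the first estimate.

Choose $G\in C^\infty(0,\infty)$ with $G(s)=-\log s$ for $s\le1$ and $G(s)=0$ for $s\ge2$. Denoting by $s$ the distance to $c_j$, put
$$\eta_j=\ell_j^{-1}\big(G(s/r)-G(s/\rho_j)\big).$$
This function is smooth, supported in $\overline{B(c_j,2r)}\subset Q_j$, and equal to $1$ on $B(c_j,\rho_j)$. It satisfies $|\nabla^k\eta_j|\le Cs^{-k}$ for $k=0,1,2$. Write $U=(\kappa P,0)=\nabla^\perp\Psi(y)$ and define
$$Z_n=\sum_j\nabla^\perp\big(\eta_j\,(\Psi(y)-\Psi(y_j))\big).$$
Then $Z_n=U$ on $S_n$ and $|Z_n|\le C$. By Taylor's formula,
$$Z_n=\kappa\sum_jP(y_j)\nabla^\perp\theta_j+R_n,\qquad \theta_j=(y-y_j)\eta_j,$$
where $|\nabla R_n|\le C$. Because of the size of the support, $\|\nabla R_n\|\le Cn^{-1/2}$.

Take $c_j$ as origin for a moment. Since $\Delta^2(y\log s)=4\pi\partial_y\delta_0$, we have
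$$\Delta^2(yG(s))=-4\pi\partial_y\delta_0+H,$$
with $H$ smooth and supported in $\{1\le s\le2\}$. Testing this identity shows that $\int H\zeta=-4\pi\,\partial_y\zeta$ for affine $\zeta$. With $H_\rho=\rho^{-3}H(\cdot/\rho)$, scaling gives $\Delta^2\theta_j=\ell_j^{-1}(H_r-H_{\rho_j})$.

In $Q_j$ write $\varphi=\nabla^\perp\zeta$, and let $m_j$ be the mean of $\varphi_1=\partial_y\zeta$ on $I_j$. Subtracting from $\zeta$ an affine function and using the Poincar\'e inequality, we get
$$\Big|\int H_r\zeta+4\pi m_j\Big|+\Big|\int H_{\rho_j}\zeta\Big|\le C\|\nabla\varphi\|_{L^2(Q_j)} .$$
For the second term we used that $\zeta$ is constant on $B(c_j,\rho_j)$. Since $\int\nabla\nabla^\perp\theta_j:\nabla\varphi=\int\zeta\,\Delta^2\theta_j$ and $P(y_j)/\ell_j\le n^{-7/8}$, it follows that
\begin{equation}\label{drag}
\Big|\int\nabla Z_n:\nabla\varphi+4\pi\kappa\sum_j\frac{P(y_j)}{\ell_j}\,m_j\Big|\le Cn^{-3/8}\|\nabla\varphi\| .
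\end{equation}
Now $P(y_j)/\ell_j=n^{-7/8}(1-d_j)$, where $d_j=(1+n^{1/2}P(y_j))^{-1}$ and $\sum d_j^2\le Cn^{1/2}$. The zero flux condition says that $\sum m_j=0$. Also $\sum m_j^2\le n\|\varphi\|^2_{L^2(\Sigma)}$. The sum in \eqref{drag} is therefore at most $Cn^{-7/8+1/4+1/2}\|\varphi\|_{L^2(\Sigma)}$ in absolute value. This proves the second estimate.
\end{proof}

\section{Unrestricted solvability in channels with screens}\label{withscreen}

In this section $N=2$, and $S_n$ denotes the union of the screens \eqref{radii} placed on $\Sigma_1,\dots,\Sigma_m$.

\begin{theorem}\label{main}
Let a planar junction and data $(A,f)$ be given, with no restriction on the size of the data or of the fluxes. Let $L_0>0$. There is $n_0$ such that the following holds for every $n\ge n_0$.
\begin{itemize}
\item[(i)] Leray's problem has a weak solution in $\Omega_\infty\setminus S_n$. It converges exponentially to the Poiseuille flows: in each outlet, $\|u-U_i\|_{H^1(s,\infty)}\le Ce^{-\gamma s}$ for $s\ge L_0$.
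\item[(ii)] If $m=1$ and $F\ge0$, the do-nothing problem has a weak solution $u_L$ in $\Omega_L\setminus S_n$ for every $L\ge L_0$. It satisfies $\|u_L-U\|_{H^1(s,L)}\le Ce^{-\gamma s}$ for $L_0\le s<L$. Along a sequence $L\to\infty$, these solutions converge weakly in $H^1$ on bounded sets to a solution as in (i).
\end{itemize}
\end{theorem}

\begin{proof}
The cells in Section \ref{prel} may be given any fixed length instead of $1$. We therefore assume $L_0=3$. We treat together the do-nothing and the Dirichlet problems in $\Omega_L\setminus S_n$, for $3\le L<\infty$. Let $E$ be the union of the truncated outlets, and let $\delta$ be the least of the constants given for them by Lemma \ref{outlet}.

Let $Z_n$ be the sum of the fields of Lemma \ref{screen}. For large $n$, the field $A_n=A-Z_n$ vanishes on $S_n$. We write $u=A_n+w$, where $w\in V_L$ vanishes on $S_n$. Testing \eqref{weak} with $w$ and using \eqref{scr}, we obtain
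\begin{equation}\label{test}
\|\nabla w\|^2\le C\|\nabla w\|+\lambda|b(u,u,w)| .
\end{equation}
In particular, the Stokes solution $w_0$ is bounded in $L^4(\Omega_L)$, uniformly in $n$ and $L$.

Consider also the Dirichlet problem in $D$, without screens, with $u=A$ on $\partial D$. Since $\partial D$ is connected, the Leray--Hopf estimate \cite[Section IX.4]{galdi} bounds $\|u-A\|_{L^4(D)}$ for all its solutions and all $\lambda\in[0,1]$. Fix $R>\delta$ strictly larger than both bounds, and consider the solutions of \eqref{weak} that satisfy
\begin{equation}\label{star}
\|w\|_{L^4(D)}\le R,\qquad \|w\|_{L^4(E)}\le R,\qquad \lambda\|w\|_{L^4(E)}\le\delta .
\end{equation}

\emph{Step 1: solutions satisfying \eqref{star} have $\|\nabla w\|\le C$.}
For $x>1$ there are no discs, $f=0$ and $A_n=U_i$. By \eqref{tail}, $\|w\|_{H^1(2,L)}\le C$ in each outlet. The part of $b(u,u,w)$ over $\{x>2\}$ is thus bounded, because $(U_i\cdot\nabla)U_i=0$. The part over $\Omega_2$ equals
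$$-\int_{\Omega_2}(u\cdot\nabla)w\cdot u+\sum_i\int_{\{2\}\times\Theta_i}u_1\,(u\cdot w).$$
The traces are bounded in $L^3$ by the norms on $\{2<x<3\}$, and $\|u\|_{L^4(\Omega_2)}\le C$. Hence $|b(u,u,w)|\le C\|\nabla w\|+C$. The claim follows from \eqref{test}.

\emph{Step 2: for large $n$, uniformly in $L$ and $\lambda$, condition \eqref{star} implies}
\begin{equation}\label{strict}
\|w\|_{L^4(D)}<R,\qquad \|w\|_{L^4(E)}<\delta .
\end{equation}
Suppose not. Then there are solutions $w_n$, with parameters $\lambda_n$ and $L_n$, that satisfy \eqref{star} and violate \eqref{strict}, along a sequence $n\to\infty$. We may assume that $\lambda_n\to\lambda$ and $L_n\to L\in[3,\infty]$. By Step 1, we may also assume that $w_n\to w$ weakly in $H^1$ and strongly in $L^4$ on each $\Omega_s$ with $s<L$, where $w\in H^1(\Omega_L)$. The first estimate in \eqref{scr} shows that $w=0$ on every $\Sigma_i$.

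A test function with compact support in $D$ is admissible for large $n$, and its support avoids that of $Z_n$. Thus $A+w$ solves the Dirichlet problem in $D$ with parameter $\lambda$. By the choice of $R$,
$$\lim\|w_n\|_{L^4(D)}=\|w\|_{L^4(D)}<R .$$

In each outlet, $w\in W(0,L)$ and $\lambda\|w\|_{L^4(0,L)}\le\delta$. We test with fields $\nabla^\perp\zeta$, where $\zeta\in C_c^\infty((0,\infty)\times\Theta_i)$. In the Dirichlet case we also require the support to lie in $\{x<L\}$. The restrictions of these fields are admissible for large $n$, and they are dense in $W(0,L)$. If $L<\infty$, thin slabs near the end contribute uniformly little to the integrals, by Step 1. In the limit we obtain
$$a_\lambda(w,\varphi)+\lambda b(w,w,\varphi)=0\qquad\text{for all }\varphi\in W(0,L).$$
Lemma \ref{outlet} gives $w=0$ in the outlet. Hence $\|w_n\|_{L^4(0,2)}\to0$, and then $\|w_n\|_{H^1(2,L_n)}\to0$ by \eqref{tail}. So \eqref{strict} holds for large $n$, a contradiction.

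\emph{Step 3: conclusion.}
Fix $n$ large, and let $\mathcal O$ be the open set defined by \eqref{strict}. The Stokes solution satisfies \eqref{star}, so it belongs to $\mathcal O$. Every solution in $\overline{\mathcal O}$ satisfies \eqref{star}. By Steps 1 and 2, these solutions are bounded and lie in $\mathcal O$. Principle (C) gives a weak solution for every $L\ge3$, with $\|\nabla w\|\le C$ and $\|w\|_{L^4(E)}<\delta$. The exponential bounds follow from \eqref{decay} with $t=1$.

These estimates do not depend on $L$. Letting $L\to\infty$ along a sequence, in either problem, we obtain a weak limit $w\in V_\infty$ that vanishes on $S_n$. The field $A_n+w$ satisfies \eqref{weak} with $\lambda=1$ and obeys the same exponential bound. This proves (i) and (ii).
\end{proof}

\begin{remark}
Any piece of an outlet can be absorbed into $D$. The screens may therefore be placed as far from the distorted part as we wish. Thus, for given fluxes, every planar junction becomes one in which Leray's problem is solvable after the removal of finitely many discs that are arbitrarily small and arbitrarily remote.
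\end{remark}

\begin{remark}
The screens are small in size but not in effect. Formula \eqref{drag} describes a resistance of order $n^{1/8}/P(y)$. This is the grading for which the parabolic profile meets a uniform pressure jump. Nothing is assumed about the flow inside $D$, where eddies and backflow may occur.
\end{remark}

\section{Solvability in pipes without screens}\label{without}

From now on $m=1$, $N\in\{2,3\}$ and $F\ge0$. Put $K_0=D$, and $K_j=(j-1,j)\times\Theta$ for $j\ge1$. A \emph{bounded flow} in $\R\times\Theta$ is a weak solution with no-slip walls and no force whose $H^1$ norms on unit cells are bounded.

Hopf's cut-off provides a solenoidal field $B$ in $\Omega_\infty$ with $B=A$ on $\partial\Omega_\infty$, $\sup_j\|B\|_{H^1(K_j)}<\infty$, and
\begin{equation}\label{hopf}
|b(v,B,v)|\le\tfrac12\|\nabla v\|^2
\end{equation}
for all solenoidal $v\in H^1_0(\Omega_\infty)$ with bounded support. See \cite{ls} and \cite[Section IX.4 and Chapter XIII]{galdi}. The next lemma is the argument of Ladyzhenskaya and Solonnikov \cite{ls}, in the form needed here.

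\begin{lemma}\label{sv}
\begin{itemize}
\item[(i)] Let $u$ solve \eqref{weak} in $\Omega_L$, and let $\|u\|_{H^1(K_J)}\le M$ for some integer $1\le J\le L$. Then $\|u\|_{H^1(K_j)}\le C(M)$ for all $j\le J$, where $C(M)$ does not depend on $J$.
\item[(ii)] If $\lambda F<F_E$, then $U$ is the only bounded flow of flux $F$ for the equation with parameter $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $v=u-B$ and $e_j=\|\nabla v\|^2_{L^2(K_j)}$. For $1\le i<j\le J$, test \eqref{weak} with $\tilde v=\cut_{i-1}v-\cut_{j-1}v$. Since $b(u,\tilde v,\tilde v)=0$,
$$b(u,u,\tilde v)=b(\tilde v,B,\tilde v)+b(B,B,\tilde v)+b(u,v-\tilde v,\tilde v)+b(v-\tilde v,B,\tilde v).$$
The last two terms involve only $K_i$ and $K_j$. The same is true of $\int\nabla(v-\tilde v):\nabla\tilde v$. The terms that are linear in $\tilde v$ and do not contain $v$ are at most $C(j-i)^{1/2}\|\nabla\tilde v\|$. Using \eqref{hopf}, we obtain
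\begin{equation}\label{svi}
\sum_{i<k<j}e_k\le C(j-i)+C\big(e_i+e_j+e_i^{3/2}+e_j^{3/2}\big).
\end{equation}
Testing with $v-\cut_{j-1}v$ gives the same inequality with $i=-1$ and $e_{-1}=0$.

Fix $0\le s<J$, and let $Y_k$ be the sum of the $e_j$ with $|j-s|\le k$ and $0\le j<J$. Since $e_J$ is bounded, \eqref{svi} yields
$$Y_k\le C_1(k+1)+C_1(Y_{k+1}-Y_k)^{3/2}\qquad(k\ge0),$$
with $C_1=C_1(M)$. For large $k$ the increment vanishes, so $Y_k\le2C_1(k+1)$. Suppose that this bound holds for $k+1$ and fails for $k$. Then $Y_{k+1}-Y_k<2C_1$, which forces $k+1<(2C_1)^{3/2}$. By backward induction the bound holds whenever $k+1\ge(2C_1)^{3/2}$. This bounds $e_s$.

(ii) Repeat the computation with $B=U$, using \eqref{energy} instead of \eqref{hopf}. The term $C(j-i)$ is now absent from \eqref{svi}. As the $e_j$ are bounded, $\sum_ke_k<\infty$. Hence $e_j\to0$ as $|j|\to\infty$, and \eqref{svi} gives $\sum_k e_k=0$.
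\end{proof}

For $N=2$, let $F_*$ be the supremum of the numbers $F'$ such that every bounded flow with flux in $[0,F']$ is a Poiseuille flow. By Lemma \ref{sv}, $F_E\le F_*\le\infty$. For $N=3$, put $F_*=F_E$. In both cases $F_*$ depends only on the section of the outlet.

\begin{theorem}\label{long}
Let $N\in\{2,3\}$ and $0\le F<F_*$. For arbitrary data $(A,f)$ with flux $F$, there is $L_0$ such that the do-nothing problem has a weak solution $u_L$ in $\Omega_L$ for every $L\ge L_0$. It satisfies
$$\|u_L-A\|_{H^1(\Omega_L)}\le C,\qquad \|u_L-U\|_{H^1(s,L)}\le Ce^{-\gamma s}\quad(0\le s<L).$$
\end{theorem}

\begin{proof}
Write $u=A+w$. The Stokes solution has $L^4$ norm at most some $R\ge\delta$ that does not depend on $L$. For an integer $X\ge2$ and $L\ge2X$, consider the solutions of \eqref{weak} with
\begin{equation}\label{star2}
\|w\|_{L^4(X,L)}\le R,\qquad\lambda\|w\|_{L^4(X,L)}\le\delta .
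\end{equation}
By \eqref{tail}, $\|w\|_{H^1(X+1,L)}\le C$. Lemma \ref{sv}(i), with $J=X+2$, then bounds the $H^1$ norm of $u$ on every cell, uniformly in $X$, $L$ and $\lambda$.

We claim that for some $X$, condition \eqref{star2} implies $\|w\|_{L^4(X,L)}<\delta$ for all $L\ge2X$ and all $\lambda$. Otherwise there are counterexamples $w_k$ with $X_k\to\infty$, $L_k\ge2X_k$ and $\lambda_k\to\lambda$. Translate them by $X_k$. A subsequence of the velocities converges, locally in $L^4$, to a bounded flow $u$ of flux $F$ for the equation with parameter $\lambda$.

If $\lambda F<F_E$, then $u=U$ by Lemma \ref{sv}(ii). Otherwise $N=2$ and $\lambda>0$. Then $\lambda u$ is a bounded flow for \eqref{ns} with flux $\lambda F<F_*$, and again $u=U$. Thus $\|w_k\|_{L^4(X_k,X_k+1)}\to0$. By \eqref{tail}, $\|w_k\|_{L^4(X_k,L_k)}\to0$, a contradiction.

Fix such an $X$, put $L_0=2X$, and let $\mathcal O=\{\|w\|_{L^4(X,L)}<\delta\}$. The Stokes solution and all solutions in $\overline{\mathcal O}$ satisfy \eqref{star2}. They therefore lie in $\mathcal O$ and are bounded in $V_L$, uniformly in $L$. Principle (C) gives $u_L$, and \eqref{decay} gives the exponential bound.
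\end{proof}

\begin{remark}
For $N=3$, the number $F_E$ is proportional to the diameter of $\Theta$ when its shape is fixed. Theorem \ref{long} thus covers every flux, inflow and force, provided that the outlet is wide and long enough. For $N=2$, the Liouville property of the Poiseuille flow at all fluxes would give $F_*=\infty$. The classical do-nothing problem would then be solvable for all data in long channels.
\end{remark}

The last result needs no assumption on $F_*$. A weak solution $u_\infty$ of Leray's problem is called \emph{nondegenerate} if $z=0$ is the only $z\in V_\infty$ such that
$$\int\nabla z:\nabla\varphi+b(u_\infty,z,\varphi)+b(z,u_\infty,\varphi)=0\qquad\text{for all $\varphi\in V_\infty$ with bounded support.}$$

\begin{theorem}\label{approx}
Let $N=2$ and let $F\ge0$ be arbitrary. Let $u_\infty$ be a nondegenerate solution of Leray's problem. Then, for all large $L$, the do-nothing problem has a weak solution $u_L$ with
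$$\|u_L-u_\infty\|_{H^1(\Omega_L)}\le Ce^{-\gamma L}.$$
\end{theorem}

\begin{proof}
The field $w_\infty=u_\infty-A$ has small $L^4$ norm far downstream. By \eqref{decay}, $\|w_\infty\|_{H^1(s,\infty)}\le Ce^{-\gamma s}$. Put $\bar u=u_\infty-\cut_{L-1}w_\infty\in A+V_L$. For $\varphi\in V_L$, the field $\varphi-\cut_{L-2}\varphi$ is supported where $\bar u=u_\infty$. Hence only $\cut_{L-2}\varphi$ contributes to the residual of $\bar u$ in \eqref{weak}, and this residual is at most $Ce^{-\gamma L}$ in $V_L'$.

Let $M_L:V_L\to V_L'$ be the linearization at $\bar u$. We claim that $\|\nabla z\|\le C\|M_Lz\|_{V_L'}$ for large $L$. If not, there are $L_k\to\infty$ and $z_k$ with $\|\nabla z_k\|=1$ and $\|M_{L_k}z_k\|_{V'_{L_k}}\to0$. By nondegeneracy every weak limit of $z_k$ is zero, so $z_k\to0$ in $L^4$ on bounded sets.

Given $\eta>0$, choose $t$ so that $\|\bar u-U\|_{H^1(t,L_k)}\le\eta$ for large $k$. Estimate \eqref{lincut} gives
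$$\limsup_k\|z_k\|_{H^1(t+1,L_k)}\le C\eta ,$$
with $C$ independent of $t$. Now test $M_{L_k}z_k$ with $z_k-\cut_{t+1}z_k$. The convective terms tend to zero, and we get
$$\limsup_k\|\nabla z_k\|_{L^2(\Omega_{t+1})}\le C\eta .$$
For small $\eta$ these two bounds contradict $\|\nabla z_k\|=1$. This proves the claim.

The operator $M_L$ is a compact perturbation of the Riesz isomorphism. It is therefore invertible for large $L$, with uniformly bounded inverse. The form $b$ is bounded on $V_L$, uniformly in $L$. The contraction principle now gives a solution $\bar u+z$ with $\|\nabla z\|\le Ce^{-\gamma L}$.
\end{proof}

\begin{remark}
By Lemma \ref{linear}, the Poiseuille flow in a finite straight channel is a nondegenerate solution of the do-nothing problem at every Reynolds number and every length. In the plane, therefore, condition \eqref{dn} creates no exceptional Reynolds numbers at which steady solutions bifurcate from it.
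\end{remark}

\begin{thebibliography}{99}
\bibitem{allaire} G. Allaire. Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I, II. \emph{Arch. Rational Mech. Anal.}, 113:209--259 and 261--298, 1991.
\bibitem{amick} C. J. Amick. Steady solutions of the Navier--Stokes equations in unbounded channels and pipes. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 4:473--513, 1977.
\bibitem{bns} S. Blazy, S. A. Nazarov, and M. Specovius-Neugebauer. Artificial boundary conditions of pressure type for viscous flows in a system of pipes. \emph{J. Math. Fluid Mech.}, 9:1--33, 2007.
\bibitem{bm} M. Braack and P. B. Mucha. Directional do-nothing condition for the Navier--Stokes equations. \emph{J. Comput. Math.}, 32:507--521, 2014.
\bibitem{bf} C.-H. Bruneau and P. Fabrie. New efficient boundary conditions for incompressible Navier--Stokes equations: a well-posedness result. \emph{ESAIM Math. Model. Numer. Anal.}, 30:815--840, 1996.
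\bibitem{elder} J. W. Elder. Steady flow through non-uniform gauzes of arbitrary shape. \emph{J. Fluid Mech.}, 5:355--368, 1959.
\bibitem{fss} A. Falocchi, A. L. Silvestre, and G. Sperone. On the stationary Navier--Stokes equations in distorted pipes under energy-stable outflow boundary conditions. arXiv:2506.07331, 2025.
\bibitem{galdi} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}. Second edition, Springer, 2011.
\bibitem{ggkrs} G. P. Galdi, F. Gazzola, M. V. Korobkov, X. Ren, and G. Sperone. On the uniqueness and structural stability of Couette--Poiseuille flow in a channel for arbitrary values of the flux. arXiv:2602.16460, 2026.
\bibitem{hemo} G. P. Galdi, R. Rannacher, A. M. Robertson, and S. Turek. \emph{Hemodynamical Flows: Modeling, Analysis and Simulation}. Birkh\"auser, 2008.
\bibitem{gkrs} F. Gazzola, M. V. Korobkov, X. Ren, and G. Sperone. The steady Navier--Stokes equations in a system of unbounded channels with sources and sinks. arXiv:2505.14642, 2025.
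\bibitem{gi} Y. Guo and S. Iyer. Validity of steady Prandtl layer expansions. \emph{Comm. Pure Appl. Math.}, 76:3150--3232, 2023.
\bibitem{hrt} J. G. Heywood, R. Rannacher, and S. Turek. Artificial boundaries and flux and pressure conditions for the incompressible Navier--Stokes equations. \emph{Internat. J. Numer. Methods Fluids}, 22:325--352, 1996.
\bibitem{kn} S. Kra\v{c}mar and J. Neustupa. A weak solvability of a steady variational inequality of the Navier--Stokes type with mixed boundary conditions. \emph{Nonlinear Anal.}, 47:4169--4180, 2001.
\bibitem{ls} O. A. Ladyzhenskaya and V. A. Solonnikov. Determination of solutions of boundary value problems for stationary Stokes and Navier--Stokes equations having an unbounded Dirichlet integral. \emph{Zap. Nauchn. Sem. LOMI}, 96:117--160, 1980.
\bibitem{lh} M. Lanzend\"orfer and J. Hron. On multiple solutions to the steady flow of incompressible fluids subject to do-nothing or constant traction boundary conditions on artificial boundaries. \emph{J. Math. Fluid Mech.}, 22, 2020.
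\bibitem{rabier} P. J. Rabier. Invertibility of the Poiseuille linearization for stationary two-dimensional channel flows (symmetric case and nonsymmetric case). \emph{J. Math. Fluid Mech.}, 4:327--350 and 351--373, 2002.
\bibitem{swx} K. Sha, Y. Wang, and C. Xie. Rigidity of Hagen--Poiseuille flows in a straight pipe. arXiv:2612.01767, 2026.
\bibitem{zeidler} E. Zeidler. \emph{Nonlinear Functional Analysis and its Applications I: Fixed-Point Theorems}. Springer, 1986.
\end{thebibliography}

\end{document}
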